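\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathcal F}

\title{A Counting Proof for Zero-Sum Cycles in Regular Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sivashankar proved that if the edges of a $d$-regular digraph are labelled by a group of order $k\ge2$ and $d\ge e^3(k-1)$, then the labels along some directed cycle multiply to the identity. His proof compares a permanent with a block determinant and relies on the van der Waerden permanent theorem. We give a one-page counting proof whose only tool is Bernoulli's inequality. It needs only $d\ge18(k-1)$. The same argument applies to every digraph with minimum outdegree $\delta$ and maximum indegree $\Delta$ such that $\delta\ge(18+5\log(\Delta/\delta))(k-1)$, which answers a question of Sivashankar. It also recovers his bounds on the numbers of vertex-disjoint and edge-disjoint zero-sum cycles.
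\end{abstract}

\maketitle

\section{Introduction}

All digraphs in this paper are finite and nonempty, with no loops or parallel edges. Two opposite edges are allowed. We write $N^+(v)$ and $N^-(v)$ for the sets of outneighbours and inneighbours of a vertex $v$. A digraph is \emph{$d$-regular} if all these sets have size $d$, and \emph{Eulerian} if $|N^+(v)|=|N^-(v)|$ for each $v$. Cycles are directed and do not repeat vertices. Logarithms are natural unless a base is shown.

Fix a group $\Gamma$ of finite order $k\ge2$, not necessarily abelian. A \emph{$\Gamma$-labelling} of a digraph $D$ is a map $w\colon E(D)\to\Gamma$. A cycle $v_1v_2\cdots v_\ell v_1$ is \emph{zero-sum} if
\[
  w(v_1v_2)w(v_2v_3)\cdots w(v_\ell v_1)=1_\Gamma.
\]
For instance, if $\Gamma=\mathbb Z_k$ and all labels equal $1$, this says that $k$ divides $\ell$.

Sivashankar~\cite[Theorem~3.1]{Siv} showed that every labelled $d$-regular digraph with $d\ge e^3(k-1)$ has a zero-sum cycle. This is best possible apart from the constant, since $d=k$ does not suffice~\cite[Proposition~6.2]{Siv}. Our purpose is to give a short and elementary proof of his theorem.

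\subsection{Main results}

We prove the following for an arbitrary $\Gamma$-labelling.
\begin{itemize}
\item A $d$-regular digraph has a zero-sum cycle as soon as $d\ge18(k-1)$ (Theorem~\ref{thm:main}). Since $18<e^3$, this contains Sivashankar's theorem.

\item A digraph with minimum outdegree $\delta\ge1$ and maximum indegree $\Delta$ has a zero-sum cycle as soon as $\delta\ge(18+5\log(\Delta/\delta))(k-1)$ (Theorem~\ref{thm:unequal}). This strengthens the Eulerian theorem of~\cite{Siv} and answers Question~7.2 there.

\item A $d$-regular digraph has $\lfloor d/(19k)\rfloor$ vertex-disjoint zero-sum cycles and, if $d\ge50k$, at least $d^2/(100k)$ edge-disjoint ones (Theorems~\ref{thm:vertex} and~\ref{thm:edge}). The bounds in~\cite{Siv} are $\lfloor d/(25k)\rfloor$ and $d^2/(100k)$.
\end{itemize}
The whole proof of the first result consists of Lemma~\ref{lem:count} and the paragraph in Section~\ref{sec:regular}. The other two are further applications of the same lemma.

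\subsection{Earlier results and proof strategy}

The proof in~\cite{Siv} builds on Friedland's argument for even cycles~\cite{Friedland}. If there is no zero-sum cycle, then the permanent of the adjacency matrix is a coefficient of a block determinant formed from a representation of $\Gamma$. Averaging over roots of unity and Hadamard's inequality bound this coefficient from above, and the van der Waerden theorem bounds it from below. None of these ingredients is used here.

We return instead to an idea of Alon and Linial~\cite{AlonLinial}. Suppose that the vertices are coloured by elements of $\Gamma$ so that each $u$ has an outneighbour $v$ with $c(v)=c(u)w(uv)$. Following such edges leads to a zero-sum cycle. Alon and Linial obtain the colouring from the Lov\'asz local lemma. The requirement at one vertex fails with probability about $e^{-d/k}$ and interacts with about $d^2$ others, so they need $d$ to be of order $k\log k$.

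We let vertices stay uncoloured, and we attach the requirement to a pair consisting of a vertex and a colour. In a weighted count of partial colourings, a given pair then fails with probability roughly $k^{-1}e^{-\Omega(d/k)}$, while removing it affects only $d$ other pairs. The product of these two quantities depends only on $d/k$, which is why the logarithm disappears.

To make this precise, we exempt a set $R$ of pairs from their requirements and ban a set $B$ of pairs altogether. We choose $R$ and $B$ to maximize the weighted count, with a penalty for each exemption and a reward for each ban. By adding or deleting a single pair, we show that both sets are empty.

\subsection{Related work}

Comparing the number of solutions before and after relaxing a few constraints is the mechanism behind the local lemma~\cite{ErdosLovasz} and its lopsided form~\cite{ErdosSpencer}. Rosenfeld~\cite{Rosenfeld} turned it into a direct counting method, which Wanless and Wood~\cite{WanlessWood} developed further. Our lemma is in this spirit, with one extremal choice in place of an induction.

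The digraph on vertex--colour pairs is the usual covering graph of a voltage assignment~\cite{GrossTucker}. Berendsohn, Boyadzhiyska, and Kozma~\cite{BBK} observed that it turns zero-sum cycles in complete digraphs into rainbow cycles. Sivashankar~\cite{SivRainbow} found a short counting proof of a linear bound for the resulting rainbow problem. That proof counts orderings of the classes, and it requires every vertex to have an inneighbour in every other class. We refer to~\cite{Siv} for a survey of other work on zero-sum cycles.

Section~\ref{sec:method} proves the counting lemma, and Section~\ref{sec:regular} deduces the main theorem. Sections~\ref{sec:unequal} and~\ref{sec:packing} treat unequal degrees and packings. Section~\ref{sec:discussion} describes what remains open.

\section{The counting method}\label{sec:method}

\subsection{Rainbow sets and sinks}

Let $G$ be a digraph whose vertex set is partitioned into \emph{classes}. A set of vertices, or a cycle, is \emph{rainbow} if it has at most one vertex in each class. A \emph{sink} of a set $X$ is a vertex of $X$ with no outneighbour in $X$. A nonempty set without sinks contains a cycle. Adding a vertex $u$ to a set creates no new sink except possibly $u$, and deleting a vertex $y$ creates new sinks only in $N^-(y)$.

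Fix a real number $h\ge1$. Give each set $X$ the \emph{weight} $h^{-|X|}$, and give a family of sets the sum of the weights of its members. For $R,B\subseteq V(G)$, let
\[
  \F(R,B):=\{X\subseteq V(G)\setminus B:\ X\text{ is rainbow and every sink of $X$ lies in }R\},
\]
and let $Z(R,B)$ be the weight of this family. The empty set always belongs to it, so $Z(R,B)\ge1$. We abbreviate $X\cup\{u\}$ and $X\setminus\{u\}$ to $X+u$ and $X-u$.

\subsection{The counting lemma}

\begin{lemma}\label{lem:count}
Suppose that every class of $G$ has at most $h+1$ vertices, every outdegree is at least $\delta$, and every indegree is at most $\Delta$, where $1\le h<\delta\le\Delta$ and
\begin{equation}\label{eq:hyp}
  \left(\frac43\right)^{\delta/h}\ge\frac{8\Delta}{h}.
\end{equation}
Then $G$ has a rainbow cycle. Moreover, $Z(\varnothing,S)\le\frac{h}{6\Delta}Z(\varnothing,\varnothing)$ for every set $S$ of at least $\delta$ vertices.
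\end{lemma}

\begin{proof}
Put
\[
  a:=1-\frac1{4\Delta},\qquad b:=a\left(1+\frac1{3h}\right).
\]
Bernoulli's inequality gives $a^\Delta>3/4$ and $(1+\frac1{3h})^h\ge4/3$. Hence, by~\eqref{eq:hyp},
\begin{equation}\label{eq:b}
  b^\delta>\frac34\left(\frac43\right)^{\delta/h}\ge\frac{6\Delta}{h}>1.
\end{equation}
Choose $R,B\subseteq V(G)$ to maximize
\[
  \Phi(R,B):=a^{|R|}\,b^{|B|}\,Z(R,B),
\]
and write $\F:=\F(R,B)$ and $Z:=Z(R,B)$. Since $|N^-(y)|\le\Delta$ and $a^{-\Delta}<4/3$, maximality gives
\begin{equation}\label{eq:max}
  Z(R\cup N^-(y),B')<\frac43\,b^{|B|-|B'|}\,Z
  \qquad\text{for all $y\in V(G)$ and $B'\subseteq V(G)$.}
\end{equation}

\medskip\noindent
\emph{The set $B$ is empty.}
Suppose that $u\in B$. Let $K$ be the class of $u$, and let $W$ be the total weight of the members of $\F$ that meet $K$. We claim that $W<2Z/3$, and we may assume that $W>0$. As $|K-u|\le h$, there is a vertex $y\in K-u$ such that the members containing $y$ have total weight at least $W/h$. Deleting $y$ from them gives sets that miss $K$ and have total weight at least $W$. These sets lie in $\F(R\cup N^-(y),B)$, and so do the members of $\F$ that meet $K$. Thus $2W<4Z/3$ by~\eqref{eq:max}, as claimed.

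The members of $\F$ that miss $K$ therefore have total weight greater than $Z/3$. Adding $u$ to them gives rainbow sets of total weight greater than $Z/(3h)$. These sets are not in $\F$, and $\F(R+u,B-u)$ contains both them and $\F$. Hence
\[
  Z(R+u,B-u)>\left(1+\frac1{3h}\right)Z=\frac ba\,Z.
\]
This gives $\Phi(R+u,B-u)>\Phi(R,B)$, a contradiction.

\medskip\noindent
\emph{The set $R$ is empty.}
Suppose that $x\in R$. If $x$ is a sink of $X\in\F$, then $X-x$ belongs to $\F(R\cup N^-(x),N^+(x))$. By~\eqref{eq:max} with $B=\varnothing$, and then by~\eqref{eq:b}, the total weight of all such $X$ is at most
\[
  \frac1h\cdot\frac43\,b^{-\delta}Z<\frac{2Z}{9\Delta}<\frac{Z}{4\Delta}.
\]
The other members of $\F$ lie in $\F(R-x,\varnothing)$, so $Z(R-x,\varnothing)>aZ$. This gives $\Phi(R-x,\varnothing)>\Phi(R,\varnothing)$, again a contradiction.

\medskip
The maximum is thus attained at $(\varnothing,\varnothing)$, so $b^{|S|}Z(\varnothing,S)\le Z(\varnothing,\varnothing)$ for every $S$. With~\eqref{eq:b}, this proves the second assertion. Taking $S=V(G)$ gives $Z(\varnothing,\varnothing)>1$. Hence some nonempty rainbow set has no sinks, and it contains a rainbow cycle.
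\end{proof}

\section{The regular case}\label{sec:regular}

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a group of finite order $k\ge2$, and let $d\ge18(k-1)$. Then every $\Gamma$-labelled $d$-regular digraph $D$ has a zero-sum cycle.
\end{theorem}

\begin{proof}
Define the \emph{lift} of $D$ to be the digraph on $V(D)\times\Gamma$ with an edge
\[
  (u,g)\longrightarrow(v,g\,w(uv))
\]
for each $uv\in E(D)$ and $g\in\Gamma$. Its classes are the sets $\{v\}\times\Gamma$. The vertex $(v,g)$ has the same indegree and outdegree as $v$. Since $(4/3)^{18}>144=8\cdot18$, Lemma~\ref{lem:count} applies with $\delta=\Delta=d$ and $h=d/18\ge k-1$. It gives a rainbow cycle $(v_1,g_1)\cdots(v_\ell,g_\ell)(v_1,g_1)$. The $v_i$ are distinct, so they form a cycle of $D$, and
\[
  g_1=g_1\,w(v_1v_2)w(v_2v_3)\cdots w(v_\ell v_1).
\]
Cancelling $g_1$ shows that this cycle is zero-sum.
\end{proof}

\section{Unequal degrees}\label{sec:unequal}

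In this section and the next, $D$ is a $\Gamma$-labelled digraph whose outdegrees are at least $\delta\ge1$ and whose indegrees are at most $\Delta$. Counting edges shows that $\delta\le\Delta$. Put
\[
  \rho:=\frac\Delta\delta,\qquad s:=18+5\log\rho.
\]
Then $h=\delta/s$ satisfies~\eqref{eq:hyp}. Indeed, $5\log(4/3)>1.4$, so
\begin{equation}\label{eq:s}
  \left(\frac43\right)^{s}\ge144\rho^{1.4}\ge144\rho\,(1+0.4\log\rho)\ge8\rho s=\frac{8\Delta}{h}.
\end{equation}

\begin{theorem}\label{thm:unequal}
If $\delta\ge s(k-1)$, then $D$ has a zero-sum cycle.
\end{theorem}

\begin{proof}
By~\eqref{eq:s}, Lemma~\ref{lem:count} applies to the lift of $D$ with $h=\delta/s\ge k-1$. As before, a rainbow cycle projects to a zero-sum cycle.
\end{proof}

\begin{corollary}\label{cor:alpha}
Let $\alpha>0$ and $C:=\max\{18,5/\alpha\}$. If $\delta^{1+\alpha}/\Delta^\alpha\ge C(k-1)$, then $D$ has a zero-sum cycle.
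\end{corollary}

\begin{proof}
We have $\delta/(k-1)\ge C\rho^\alpha\ge C(1+\alpha\log\rho)\ge s$.
\end{proof}

The case $\alpha=2$ contains~\cite[Theorem~5.1]{Siv}, which assumes that $D$ is Eulerian and $\delta^3/\Delta^2\ge e^3(k-1)$. Question~7.2 of that paper asks whether some exponent $\alpha<2$ works for Eulerian digraphs. The corollary shows that every positive exponent works, even without the Eulerian assumption.

\section{Packing zero-sum cycles}\label{sec:packing}

To find disjoint cycles, we apply the lemma to several copies of the lift at once.

\begin{theorem}[Vertex-disjoint cycles]\label{thm:vertex}
The digraph $D$ has at least $\lfloor\delta/((s+1)k)\rfloor$ pairwise vertex-disjoint zero-sum cycles. In particular, if $D$ is $d$-regular, it has at least $\lfloor d/(19k)\rfloor$.
\end{theorem}

\begin{proof}
Put $r:=\lfloor\delta/(sk)\rfloor$, and assume that $r\ge1$, since otherwise the claim is empty. Let $G$ be the disjoint union of $r$ copies of the lift. For each $v\in V(D)$, let the $rk$ vertices above $v$ form a single class. By~\eqref{eq:s}, Lemma~\ref{lem:count} applies with $h=\delta/s\ge rk$.

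Choose $X\in\F(\varnothing,\varnothing)$ with probability proportional to its weight. Each copy has more than $\delta$ vertices, so $X$ misses it with probability at most $h/(6\Delta)\le1/(s+1)$. Some choice of $X$ therefore meets at least
\[
  \frac{rs}{s+1}>\frac{\delta}{(s+1)k}-1
\]
copies. Having no sinks, $X$ contains a cycle in each copy that it meets. Since $X$ is rainbow, these cycles project to pairwise vertex-disjoint zero-sum cycles of $D$.
\end{proof}

As in~\cite{Siv}, repeated deletion now gives edge-disjoint cycles.

\begin{theorem}[Edge-disjoint cycles]\label{thm:edge}
If $D$ is $d$-regular and $d\ge50k$, then $D$ has at least $d^2/(100k)$ pairwise edge-disjoint zero-sum cycles.
\end{theorem}

\begin{proof}
Put $L:=25k$. We perform one round for each $m=d,d-1,\ldots,\lceil d/2\rceil$. At the start of round $m$, all outdegrees are at least $m$ and all indegrees are at most $2m$. Since $19+5\log2<25$, Theorem~\ref{thm:vertex} gives $\lfloor m/L\rfloor$ vertex-disjoint zero-sum cycles. We delete their edges, which lowers each outdegree by at most one.

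There are more than $d/2$ rounds. If $d\ge4L$, the average number of cycles per round is at least $3d/(4L)-1\ge d/(2L)$, so the total is at least $d^2/(4L)$. If $2L\le d\le4L$, each round gives at least one cycle, and each round with $m\ge2L$ gives at least two. The total is then at least
\[
  \frac d2+(d-2L)=\frac{d^2}{4L}+\frac{(d-2L)(4L-d)}{4L}\ge\frac{d^2}{4L}.\qedhere
\]
\end{proof}

\section{Discussion and open problems}\label{sec:discussion}

The group enters our argument only through the lift. Lemma~\ref{lem:count} shows that a $d$-regular digraph has a rainbow cycle for every partition of its vertices into classes of size at most $k$, provided that $k\ge2$ and $d\ge18(k-1)$. On the other hand, the vertex-packing theorem of~\cite{Siv} places its cycles inside a spanning cycle cover, and our method does not give this extra property.

For $k=2$, the logarithm in Theorem~\ref{thm:unequal} cannot be avoided: Thomassen~\cite{Thomassen} constructed $n$-vertex digraphs with minimum outdegree $\lfloor\frac12\log_2n\rfloor$ and no even cycle. We do not know whether it is needed for Eulerian digraphs.

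\begin{question}
Is there an absolute constant $C$ such that every $\Gamma$-labelled Eulerian digraph with minimum outdegree at least $C|\Gamma|$ has a zero-sum cycle?
\end{question}

This is the endpoint $\alpha=0$ of Corollary~\ref{cor:alpha} for Eulerian digraphs. A positive answer would follow from Sivashankar's conjecture that minimum indegree and outdegree $k+1$ suffice in strongly connected digraphs~\cite[Conjecture~7.1]{Siv}. The obstacle in our proof is~\eqref{eq:max}, where the cost of deleting a vertex grows exponentially with its indegree.

\end{document}
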